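\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\def\g{\mathfrak g}
\def\U{{\bf U}}
\def\1{{\bf 1}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\Cl{\mathcal C}
\def\A{\mathcal A}
\def\la{\lambda}
\def\La{\Lambda}
\def\de{\delta}
\def\al{\alpha}
\def\ga{\gamma}
\def\ka{\kappa}
\def\om{\omega}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\pr{{\rm pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Braid Groups and Exceptional Centralizer Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be the smallest nontrivial module of a quantum group $\U$ of exceptional type. We prove that braids generate $\End_\U(V^{\otimes n})$ in type $F_4$, also in the fusion categories of level $k\neq 3$, and that exactly one further generator is needed in type $E_8$. This follows from an irreducibility theorem for $V_\la\otimes V^{\otimes n}$ which holds for all exceptional types and all $\la$. We also show that there are exactly three nontrivial simple modules of exceptional type whose centralizer algebras are all generated by braids.
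\end{abstract}
\maketitle

Quantum Schur--Weyl duality says that the braid group $B_n$, acting by $R$-matrices, generates $\End_\U(V^{\otimes n})$ when $V$ is the vector representation of $\U=U_q\mathfrak{sl}_N$ \cite{Ji}. The same holds for the vector representations of types $B$ and $C$, for all simple modules of $U_q\mathfrak{sl}_2$, and for the 7-dimensional module of type $G_2$; see \cite{Re}, \cite{LZ}, \cite{Ms}. For the smallest modules of $E_6$ and $E_7$, Wenzl \cite{W} showed that one more generator suffices. Martirosyan and Wenzl \cite{MW} extended the result for $G_2$ to $V_\la\otimes V^{\otimes n}$, and proposed to study the other exceptional types and the adjoint representations.

This leaves $F_4$ and $E_8$, the two types in which every nontrivial module has a weight of multiplicity greater than one. There the braid representations have been studied on the summands which occur in $V^{\otimes n}$ for the first time (\cite{W}, \cite[Section 3]{MW}). For $F_4$, all morphisms are known to come from trivalent ribbon graphs \cite{SW}. To our knowledge it has been open whether braids generate the full centralizer algebras in type $F_4$, and what has to be added in type $E_8$. We prove the following.

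(a) For the 26-dimensional module of $F_4$, the braid group generates $\End_\U(V^{\otimes n})$ for all $n$ whenever $q$ is not a root of unity (Theorem \ref{F4}). In the fusion category of level $k$ this is true if and only if $k\neq3$ (Theorem \ref{fusion}).

(b) For the 248-dimensional module of $E_8$ and generic $q$, the algebra $\End_\U(V^{\otimes n})$ is generated by braids and one idempotent on $V^{\otimes 7}$, which cannot be omitted (Theorem \ref{E8}).

(c) For the smallest module of any exceptional type and any $\la$, every multiplicity space of $V_\la\otimes V^{\otimes n}$, $n\geq2$, is irreducible under the previous centralizer algebra and the last $R$-matrix (Theorem \ref{main}).

(d) For generic $q$, the only nontrivial simple modules of exceptional type for which braids generate all centralizer algebras are the modules of dimension 7 and 14 of $G_2$ and the one of dimension 26 of $F_4$ (Theorem \ref{class}).

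We work with paths, as in \cite{W} and \cite{MW}, but we do not compute braid matrices. Their relevant entries are shown to be nonzero by Jantzen's translation principle \cite{Ja}: the question is moved to another Weyl chamber, where a leading term decides it. This passage between chambers is also the idea behind the dynamical Weyl group \cite{EV}.

The first section contains the tools which apply to any Lie type. The second one treats the smallest modules and proves (a)--(c). In the third section we turn to the other simple modules, and we end with some remaining questions.

\section{Quantum groups}

\subsection{Paths and leading terms}\label{paths}
Let $\g$ be a simple complex Lie algebra, with Weyl group $W$, simple roots $\al_i$ and fundamental weights $\om_i$ in Bourbaki's numbering. Short roots have squared length 2. We write $\nu_i=\langle\nu,\al_i^\vee\rangle$, and $\nu^+$ for the dominant conjugate of a weight $\nu$. Weights are ordered by dominance. Put $c_\nu=(\nu+2\rho,\nu)$. Then $c_\mu<c_\nu$ for dominant weights $\mu<\nu$.

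Let $\U=U_q\g$, with Chevalley generators $e_i,f_i$ and simple modules $V_\nu$. Except in Section \ref{roots}, $q\in\C^*$ is not a root of unity. \emph{Generic} means transcendental. Fix a simple module $V=V_\La$ and let $R=R_{V,V}$. By Drinfeld \cite{Dr},
\begin{equation}\label{drinfeld}
R_{V,V_\mu}R_{V_\mu,V}\ \text{ acts on } V_\nu\subset V_\mu\otimes V\text{ by } q^{c_\nu-c_\mu-c_\La}.
\end{equation}
Put $H_j(\de,\nu)=\Hom_\U(V_\nu,V_\de\otimes V^{\otimes j})$. Composition gives
$$H_2(\de,\nu)=\bigoplus_\mu H_1(\de,\mu)\otimes H_1(\mu,\nu).$$
We call the summand for $\mu$ the \emph{path space through $\mu$}. Its \emph{steps} are $\mu-\de$ and $\nu-\mu$.

Let $X$ be a finite-dimensional module and $\psi\in\Hom_\U(V_\nu,V_\de\otimes X)$. The image of the highest weight vector is $v_\de\otimes\langle\psi\rangle$ plus terms whose first factor has lower weight. We call $\langle\psi\rangle$ the \emph{leading term}. By the standard $q$-analogue of \cite{PRV}, taking leading terms is an isomorphism
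\begin{equation}\label{prv}
\Hom_\U(V_\nu,V_\de\otimes X)\ \cong\ \{x\in X[\nu-\de]:\ f_i^{\nu_i+1}x=0\text{ for all }i\},
\end{equation}
natural in $X$; here $X[\eta]$ is a weight space. In particular, this space has dimension one if $X$ is simple, $\de$ and $\nu$ are dominant, and $\nu-\de$ is an extremal weight of $X$. An element of the path space through $\mu$ has its leading term in $\sum_{\ga\geq\nu-\mu}V\otimes V[\ga]$.

Simple modules carry nondegenerate symmetric contravariant forms, and the tensor product of such forms is contravariant. So morphisms have transposes, and multiplicity spaces carry nondegenerate symmetric forms. Different path spaces are orthogonal.

\subsection{Generating the centralizer algebra}
In this subsection and the next, assume that $V\otimes V=\bigoplus_\ka V_\ka$ is multiplicity free, with distinct numbers $c_\ka$. Let $p_\ka$ be the projections. They are symmetric. As $R$ acts on $V_\ka$ by $\pm q^{c_\ka/2-c_\La}$, each of $R$ and $R^2$ generates $\End_\U(V^{\otimes2})$.

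Fix a dominant weight $\la$. Let $\Cl_n=\End_\U(V_\la\otimes V^{\otimes n})$, and let $\sigma_i\in\Cl_n$ be $R$ acting on the $i$-th and $(i+1)$-st copy of $V$. Let $S_n$ be the set of highest weights in $V_\la\otimes V^{\otimes n}$. The simple $\Cl_n$-modules are
$$W^{(n)}_\nu=H_n(\la,\nu)=\bigoplus_{\mu\in S_{n-1}}W^{(n-1)}_\mu\otimes H_1(\mu,\nu),\qquad \nu\in S_n.$$
The weights $\mu$ which contribute are the \emph{predecessors} of $\nu$.

For $n\geq2$ let $\A_n\subset\Cl_n$ be generated by $\Cl_{n-1}$ and by $\End_\U(V^{\otimes 2})$ acting on the last two factors. An $\A_n$-submodule of $W^{(n)}_\nu$ has the form $K=\bigoplus_\mu W^{(n-1)}_\mu\otimes K_\mu$ with $K_\mu\subset H_1(\mu,\nu)$. For each $\de\in S_{n-2}$, the space
$$K(\de)=\bigoplus_\mu H_1(\de,\mu)\otimes K_\mu\ \subset\ H_2(\de,\nu)$$
is stable under all $p_\ka$. Since $\A_n$ is closed under transposition, $K^\perp$ is a submodule too. We call $\nu\neq\nu'$ in $S_n$ \emph{twins} if $W_\nu^{(n)}\cong W_{\nu'}^{(n)}$ as $\A_n$-modules.

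\begin{lemma}\label{twins}
(a) Suppose that all $W^{(n)}_\nu$ are simple $\A_n$-modules. Then $\Cl_n$ is generated by $\A_n$ and the center of $\Cl_n$. We have $\A_n=\Cl_n$ if and only if there are no twins. If $\nu,\nu'$ are the only twins, it suffices to add the central idempotent for $\nu$.

(b) Twins $\nu,\nu'$ have the same predecessors. For $\de\in S_{n-2}$, the same $p_\ka$ are nonzero on $H_2(\de,\nu)$ and on $H_2(\de,\nu')$. Moreover $q^{c_\nu}=q^{c_{\nu'}}$, so $\nu$ and $\nu'$ are incomparable.
\end{lemma}

\begin{proof}
Part (a) is the density theorem. For (b), restrict to $\Cl_{n-1}$ and to $\Cl_{n-2}\otimes\End_\U(V^{\otimes2})$. Let $T_j$ be the double braiding of the $j$-th copy of $V$ with everything to its left. Then $T_n=\sigma_{n-1}T_{n-1}\sigma_{n-1}$ lies in $\A_n$, and \eqref{drinfeld} gives the last claim.
\end{proof}

\subsection{Old and recent weights}
Assume in addition that $V\otimes V$ contains $\1$ and $V$. In the spirit of \cite{MW}, we call $\nu\in S_n$ \emph{old} if $\nu\in S_{n-2}$, \emph{recent} if $\nu\in S_{n-1}\setminus S_{n-2}$, and \emph{new} otherwise. Let $Q,P\in\A_n$ be $p_0,p_\La$ acting on the last two factors. Then $QW_\nu^{(n)}\cong W_\nu^{(n-2)}$ and $PW_\nu^{(n)}\cong W_\nu^{(n-1)}$. The first lemma is a form of Jones' basic construction; compare \cite[Prop.~4.10]{W}.

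\begin{lemma}\label{old}
If $\nu$ is old, then $W_\nu^{(n)}$ is a simple $\A_n$-module and $\nu$ has no twin.
\end{lemma}

\begin{proof}
Identify $H_2(\nu,\nu)$ with the semisimple algebra $\End_\U(V_\nu\otimes V)$. Then $p_0$ sends an element to its normalized quantum trace times the identity. For a submodule $K\neq0$, the space $K(\nu)$ is a nonzero one-sided ideal. The trace does not vanish on it, so it contains the identity. Hence $K=W^{(n)}_\nu$. Finally, the $\Cl_{n-2}$-module $QW_\nu^{(n)}$ determines $\nu$.
\end{proof}

\begin{lemma}\label{recent}
Let $\nu$ be recent. Assume that $W^{(n-1)}_\nu$ has dimension one, or that $n\geq3$ and it is a simple $\A_{n-1}$-module.

(a) If $P$ kills no nonzero submodule of $W_\nu^{(n)}$, then $W_\nu^{(n)}$ is simple.

(b) If $n\geq3$ and $P$ kills the submodule $K$, then $K_\mu=0$ for all $\mu\in S_{n-2}$.
\end{lemma}

\begin{proof}
The algebra $P\A_nP$ acts on $PW^{(n)}_\nu\cong W_\nu^{(n-1)}$. For $n\geq3$ its image contains $\Cl_{n-2}$. By naturality of the braiding, $P\sigma_{n-2}\sigma_{n-1}^2\sigma_{n-2}P$ acts as $\sigma_{n-2}^2$. So the image contains that of $\A_{n-1}$, and in either case the action is irreducible. If $K$ and $K^\perp$ were nonzero submodules, both would therefore contain $PW^{(n)}_\nu$. But the form is nondegenerate on that space. This proves (a).

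For (b), the projection $p_\La$ on the factors $n-2$ and $n-1$ is conjugate to $P$ by a braid, so it kills $K$. It is nonzero on $W_\mu^{(n-1)}$ if $\mu\in S_{n-2}$.
\end{proof}

\subsection{Extremal paths}
The next result is the main tool of this paper. We write $v_\beta$ for a nonzero vector in a one-dimensional weight space.

\begin{theorem}\label{extremal}
Let $d:X_1\otimes X_2\to X_3$ be a morphism, where the $X_j$ are simple and finite-dimensional. Let $\beta$, $\ga$ and $\beta+\ga$ be extremal weights of $X_1$, $X_2$ and $X_3$. Suppose that $d(v_{w\beta}\otimes v_{w\ga})\neq0$ for some $w\in W$ for which $w\ga$ is dominant. If $\de$, $\mu=\de+\beta$ and $\nu=\mu+\ga$ are dominant, then the composition
$$V_\nu\hookrightarrow V_\mu\otimes X_2\hookrightarrow V_\de\otimes X_1\otimes X_2\xrightarrow{\,1\otimes d\,}V_\de\otimes X_3$$
is nonzero.
\end{theorem}

\begin{proof}
Let $M(x)$ be the Verma module of highest weight $x$, and put $u\cdot x=u(x+\rho)-\rho$ for $u\in W$. For a finite-dimensional module $Y$, the partial quantum trace of the double braiding with $Y$ is a central operator. It acts on $M(x)$ by $\sum_\xi\dim Y[\xi]\,q^{2(x+\rho,\xi)}$. These operators separate the orbits $W\cdot x$. So a module with a finite filtration by highest weight modules splits into summands labeled by orbits. The projections $\pr_x$ onto these summands are exact.

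The weights $\de+\rho$ and $\mu+\rho$ lie in the same open chamber. Hence
\begin{equation}\label{chamber}
|u'\cdot\mu-u\cdot\de|>|\mu-\de|\qquad\text{for }u\neq u'\text{ in }W.
\end{equation}
No weight of $X_1$ is longer than $\beta$. So $u'\cdot\mu-u\cdot\de$ is a weight of $X_1$ only if $u=u'$. The Verma filtration of $M(u\cdot\de)\otimes X_1$ now shows that $\pr_\mu(M(u\cdot\de)\otimes X_1)\cong M(u\cdot\mu)$. The same reasoning applies to $X_2$ and $X_3$. Thus the exact functors
$$F(M)=\pr_\nu\big(\pr_\mu(M\otimes X_1)\otimes X_2\big),\qquad G(M)=\pr_\nu(M\otimes X_3)$$
both send $M(u\cdot\de)$ to $M(u\cdot\nu)$. The map $1\otimes d$ defines a natural transformation $t:F\to G$. We must show that $t$ is nonzero on $V_\de$.

First consider $M(w\cdot\de)$. Let $x$ be the highest weight vector of $M(w\cdot\mu)\subset M(w\cdot\de)\otimes X_1$. Write $x=\sum m_j\otimes y_j$ with $m_j\neq0$ and linearly independent weight vectors $y_j$. If the weight of $y_j$ is minimal, then all $e_i$ kill $m_j$, so the weight of $m_j$ lies in $W\cdot\de$. By \eqref{chamber} it equals $w\cdot\de$. Hence $x$ has the leading term $v_{w\beta}$. As $v_{w\ga}$ is a highest weight vector, so is $x\otimes v_{w\ga}$. It has weight $w\cdot\nu$ and therefore lies in $F(M(w\cdot\de))$. Its image under $t$ has the leading term $d(v_{w\beta}\otimes v_{w\ga})\neq0$.

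Since $M(w\cdot\de)$ embeds in $M(\de)$, it follows that $t$ is nonzero on $M(\de)$. There it is a map between two copies of $M(\nu)$, hence an isomorphism. Passing to the quotient, $F(V_\de)\to G(V_\de)$ is surjective. Finally $G(V_\de)=V_\nu\neq0$ by \eqref{prv}.
\end{proof}

\section{The exceptional types}

\subsection{The smallest representations}
In this section $(\g,V)$ is one of the following pairs. In type $E_8$ we assume that $q$ is generic.
$$\begin{array}{c|c|c|l|l}
\g&\La&\dim V&\text{highest weights $\ka$ in }V\otimes V&c_\ka/2-c_\La\\ \hline
G_2&\om_1&7&2\om_1,\ \om_2,\ \om_1,\ 0&2,\ 0,\ -6,\ -12\\
F_4&\om_4&26&2\om_4,\ \om_3,\ \om_1,\ \om_4,\ 0&2,\ 0,\ -6,\ -12,\ -24\\
E_8&\om_8&248&2\om_8,\ \om_7,\ \om_1,\ \om_8,\ 0&2,\ 0,\ -12,\ -30,\ -60\\
E_6&\om_1&27&2\om_1,\ \om_3,\ \om_6&4/3,\ -2/3,\ -26/3\\
E_7&\om_7&56&2\om_7,\ \om_6,\ \om_1,\ 0&3/2,\ -1/2,\ -21/2,\ -57/2
\end{array}$$
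In each case the fourth column lists all dominant weights of $V\otimes V$. Let $\Pi$ be the set of weights of $V$. It consists of the weights of length at most $|\La|$ which are congruent to $\La$ modulo the root lattice. All nonzero weights are extremal. For $E_6$ and $E_7$ we have $0\notin\Pi$. In the other three cases $\Pi$ consists of $0$ and the short roots, and by \eqref{prv} the dimension of $H_1(\nu,\nu)$ is the number of short $\al_i$ with $\nu_i>0$.

\begin{lemma}\label{nonzero}
Let $0\neq\beta\in\Pi$ and $\ka=(\beta+\La)^+$. Then $p_\ka(v_\beta\otimes v_\La)\neq0$ and $p_\ka(v_\La\otimes v_\beta)\neq0$.
\end{lemma}

\begin{proof}
The two claims have the same proof. Let $\La=\om_i$ and $\pi(v)=p_\ka(v\otimes v_\La)$. Then $\pi\neq0$, because $V\otimes v_\La$ generates $V\otimes V$. Up to nonzero scalars on weight spaces, $\pi$ commutes with all $e_j$, and with $f_j$ for $j\neq i$. So its image contains the highest weight vector of $V_\ka$; that is, $\pi$ is nonzero on $V[\ka-\La]$. Also, whether $\pi(v_\beta)$ vanishes is unchanged by the reflections $s_j$, $j\neq i$. So we may assume that $\beta_j\geq0$ for $j\neq i$.

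If $\beta_i\geq-1$, then $\beta=\ka-\La$ and we are done. Otherwise $\beta=-\al_i$ and $\ka=\La$. Then $\pi$ is nonzero on $V[0]=\sum_je_jV[-\al_j]$. It kills $V[-\al_j]$ for $j\neq i$, as $\La-\al_j\notin\Pi$. Hence $\pi(v_\beta)\neq0$.
\end{proof}

\begin{corollary}\label{link}
Let $\de,\mu,\nu$ be dominant, with $\mu-\de$ and $\nu-\mu$ in $\Pi\setminus\{0\}$.

(a) For $\ka=(\nu-\de)^+$, the projection $p_\ka$ is nonzero on the path space through $\mu$ in $H_2(\de,\nu)$.

(b) Let $\mu'$ satisfy the same conditions as $\mu$, let $\de\in S_{n-2}$, and let $K\subset W_\nu^{(n)}$ be a submodule. If $K_\mu\neq0$, then $K_{\mu'}\neq0$.
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{extremal} and Lemma \ref{nonzero}. By \eqref{prv}, $p_\ka$ acts on $H_2(\de,\nu)$ as the orthogonal projection onto a line. By (a), this line lies in $K(\de)$, and it is not orthogonal to the path space through $\mu'$.
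\end{proof}

\subsection{Walks}
A \emph{walk} is a sequence of integral weights whose consecutive differences, the steps, lie in $\Pi$. It is \emph{dominant} if all its vertices are. A \emph{move} replaces a walk by one which differs from it in one interior vertex.

\begin{lemma}\label{walks}
(a) Two walks with the same end points and the same length $n$ are joined by moves. If $n\geq2$ and the sum of the steps is dominant, then some walk with these end points and this length has the last step $\La$.

(b) Replacing each vertex $x$ by $x^+$ turns a walk into a dominant walk. Two dominant walks with the same end points and the same length are joined by moves through dominant walks.
\end{lemma}

\begin{proof}
Moves allow us to permute the steps, and to replace two steps by two others with the same sum. So in (a) we may apply an element of $W$ to all steps and assume that their sum is dominant. Let $n\geq2$. In a given class of walks, choose one whose last step $\ga$ has maximal height.

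If $\ga_i<0$, some other step $\beta$ has $\beta_i>0$. Replacing $\beta,\ga$ by $\beta-\al_i,\ga+\al_i$ contradicts maximality. So $\ga$ is $\La$ or $0$. If $\ga=0$, then no step has positive height, and so all steps are zero. We could then replace two of them by $-\La,\La$. Hence $\ga=\La$, and (a) follows by induction on $n$.

For (b), note that $|x^+-y^+|\leq|x-y|$ and that these two differences are congruent modulo the root lattice. Apply $x\mapsto x^+$ to a sequence of moves given by (a).
\end{proof}

For $G_2$, $F_4$ and $E_8$, let $n(\mu)$ be the least length of a walk from $\la$ to the dominant weight $\mu$. A shortest walk can be chosen dominant, and it has no zero step. So $\mu\in S_{n(\mu)}$. As $V\otimes V$ contains $\1$ and $V$, we get
\begin{equation}\label{Sn}
S_j=\{\mu:\ n(\mu)\leq j\},\quad\text{except that $\la$ may be missing from }S_1.
\end{equation}

\subsection{Zero steps}
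Theorem \ref{extremal} says nothing about the weight $0$. The following lemma fills this gap.

\begin{lemma}\label{zero}
Let $\g$ be of type $G_2$, $F_4$ or $E_8$, and let $\eta=\nu-\de$ be a short root. Let $L\subset H_2(\de,\nu)$ be the sum of a subspace of the path space through $\de$ and a subspace of the path space through $\nu$. If $L$ is stable under $R$ and killed by $p_\La$, then $L=0$.
\end{lemma}

\begin{proof}
Suppose $L\neq0$. Let $T$ be the double braiding on $V_\de\otimes V$. It acts on the two path spaces by $t_0=q^{-c_\La}$ and $t_1=q^{c_\nu-c_\de-c_\La}$, and $TRTR=t_0t_1$ by \eqref{drinfeld}. So $R$ and $R^{-1}=(t_0t_1)^{-1}TRT$ have the same off-diagonal blocks on $L$. By the table, $R-R^{-1}$ has distinct eigenvalues on the $V_\ka$. Hence all $p_\ka$ are block diagonal on $L$. We obtain a vector $x\neq0$ in one of the two path spaces with $p_\ka x=x$ for some $\ka\neq\La,0$.

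Self-duality of $V$ and transposition identify $H_2(\de,\nu)$ with $H_2(\nu,\de)$, compatibly with path spaces and with the $p_\ka$. So we may assume that $x$ lies in the path space through $\nu$. Then $TRTR\,x=t_0t_1x$ gives
\begin{equation}\label{eigen}
q^{2(\de+\rho,\eta)+2}=q^{c_\nu-c_\de}=q^{2c_\La-c_\ka}.
\end{equation}
Let $V_+=\sum_{\ga\geq0}V[\ga]$. The leading term $u$ of $x$ lies in $V_\ka\cap(V\otimes V_+)$. By triangularity, one of $R^{\pm1}$ maps $V\otimes V_+$ into $V_+\otimes V$. As $u$ is an eigenvector of $R$, we find
\begin{equation}\label{positive}
0\neq u\in V_\ka[\eta]\cap(V_+\otimes V_+).
\end{equation}
In particular $\eta>0$, and so $c_\ka<2c_\La$ by \eqref{eigen}. For $G_2$ there is no such $\ka$. Two cases are left.

{\it Case 1:} $\g=F_4$, $\ka=\om_1$ and $(\de+\rho,\eta)=5$. Here $V_\ka$ is the adjoint module. Every positive short root with $(\rho,\eta)\leq5$ lies below $\al_1+\al_2+\al_3$ or $\al_2+2\al_3+\al_4$. So $\eta$ lies below the long root $\La-\al_3=\al_1+2\al_2+2\al_3+2\al_4$. Applying suitable $e_i$ to $u$, we get $V_\ka[\La-\al_3]\subset V_+\otimes V_+$. Then $v_\La\otimes v_{-\al_3}$ is orthogonal to $V_\ka$, contrary to Lemma \ref{nonzero}.

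{\it Case 2:} $\g=E_8$, $\ka=\om_1$ and $(\de+\rho,\eta)=11$. Since $q$ is generic and $p_\ka$ is regular at $q=1$, there is also a vector as in \eqref{positive} in the classical module $V_\ka\subset S^2\g$. Grade all modules by the coroot of $\eta$. Then $\g_2=\C v_\eta$ and $\g_0=\mathfrak e_7\oplus\C$, while $\g_1$ is spanned by the $v_\ga$ for the 56 roots with $(\ga,\eta)=1$. Under $\mathfrak{sl}_2\times\mathfrak e_7$,
$$V_\ka=(3,133)\oplus(2,56)\oplus(2,912)\oplus(1,1539)\oplus(1,1).$$
So the top degree of $V_\ka$ is 2, and the part of that degree is a copy of $\mathfrak e_7$. Its projection to $\g_1\otimes\g_1\cong\End(\g_1)$ is nonzero. Otherwise it would consist of the tensors $v_\eta\otimes y+y\otimes v_\eta$ with $y\in\mathfrak e_7$, which are not all killed by $\g_1$. This projection is therefore a nonzero multiple of the action of $\mathfrak e_7$ on $\g_1$.

Thus $u$ corresponds to an element $h\neq0$ of the Cartan subalgebra of $\mathfrak e_7$, and the coefficient of $v_\ga\otimes v_{\eta-\ga}$ in $u$ is a nonzero multiple of $\ga(h)$. By \eqref{positive}, $\ga(h)=0$ unless both $\ga$ and $\eta-\ga$ are positive. We may take $h$ real. There are exactly $2((\rho,\eta)-1)\leq20$ such roots $\ga$, as one sees by pairing $\eta$ with the sum of the positive roots. On the other hand, summing over all 56 roots,
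$$\sum\ga(h)^2=12(h,h),\qquad \sum\ga(h)^4=6(h,h)^2.$$
Indeed, the Weyl group of $E_7$ has only one invariant in each of these degrees, up to scalars, and both sums are 24 when $h$ is a root. By the Cauchy--Schwarz inequality, at least $12^2/6=24$ of the numbers $\ga(h)$ are nonzero. This is a contradiction.
\end{proof}

\subsection{Irreducibility}

\begin{theorem}\label{main}
Let $(\g,V)$ be as in the table, and let $\la$ be any dominant weight. For $n\geq2$, every $W_\nu^{(n)}$ is a simple $\A_n$-module. Consequently $\End_\U(V_\la\otimes V^{\otimes n})$ is generated by $\Cl_1$, the $\sigma_i$, and the centers of $\Cl_2,\dots,\Cl_n$.
\end{theorem}

\begin{proof}
Suppose first that $0\notin\Pi$, or that $n(\nu)=n$. Then walks of length $n$ from $\la$ to $\nu$ have no zero step. The predecessors of $\nu$ are the penultimate vertices of the dominant ones. By Lemma \ref{walks}(b) and Corollary \ref{link}(b), a nonzero submodule has $K_\mu\neq0$ for every predecessor $\mu$. As $\dim H_1(\mu,\nu)=1$, it is the whole module.

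By \eqref{Sn} and Lemma \ref{old}, only recent weights remain. We use induction on $n$ and Lemma \ref{recent}. So let $K$ be a submodule killed by $P$; we must show $K=0$. If $\nu=\la$, then $n=3$ and all predecessors lie in $S_1$, so Lemma \ref{recent}(b) applies. Otherwise $n(\nu)=n-1$. We claim that
$$K_\mu\neq0\quad\text{only if $\mu=\nu$, or if $n=2$ and $\mu=\la$.}$$
For $n=2$ this is Corollary \ref{link}(a).

Let $n\geq3$. Call a dominant walk of length $n$ from $\la$ to $\nu$ \emph{bad} if its penultimate vertex $\mu$ satisfies $\mu\neq\nu$ and $K_\mu\neq0$. Let $\de$ be the vertex before $\mu$ in a bad walk. Lemma \ref{recent}(b) gives $n(\mu)=n-1$, so $n(\de)=n-2$. Thus $\de\in S_{n-2}$, and $\de$ differs from $\mu$ and $\nu$. As $PK=0$, Corollary \ref{link}(a) shows that $\nu-\de\notin\Pi$. Hence a move which changes $\mu$ creates no zero step, and by Corollary \ref{link}(b) the new walk is bad. Other moves clearly preserve badness. But there is a dominant walk whose last step is zero, and it is not bad. By Lemma \ref{walks}(b) there are no bad walks, which proves the claim.

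Now choose a dominant $\de$ with $n(\de)=n-2$ and $\nu-\de\in\Pi$. If $K\neq0$, the claim shows that $K(\de)$ is nonzero and satisfies the hypotheses of Lemma \ref{zero}. This is impossible. The last statement follows from Lemma \ref{twins}(a).
\end{proof}

\subsection{Surjectivity}
It remains to find the twins. If $\mu$ is a predecessor of twins $\nu,\nu'$, then $\nu-\mu$ and $\nu'-\mu$ are incomparable elements of $\Pi$. For $G_2$ the set $\Pi$ is totally ordered. So there are no twins, $T_1$ generates $\Cl_1$, and we recover the main theorem of \cite{MW}.

\begin{theorem}\label{F4}
Let $V$ be the 26-dimensional module of type $F_4$, with $q$ not a root of unity. Then $B_n$ generates $\End_\U(V^{\otimes n})$ for all $n$.

More generally, $\End_\U(V_\la\otimes V^{\otimes n})$ is generated by $B_n$ and $\End_\U(V_\la\otimes V)$, unless $\la=a\om_1+b\om_2$ with $b\geq2$. In that case it suffices to add the central idempotent of $\Cl_2$ for the weight $\la+2\al_3+\al_4$.
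\end{theorem}

\begin{proof}
Let $\nu=\mu+\ga$ and $\nu'=\mu+\ga'$ be twins in $S_n$ with predecessor $\mu$. As $\ga-\ga'$ is not a multiple of a root, $\ga$ and $\ga'$ are short roots with $(\ga,\ga')=-1$. So $|\nu-\nu'|^2=6$. We will use that no short root is orthogonal to both $\ga$ and $\ga'$.

Suppose that one twin lies in $S_{n-1}$. Then so does the other, as $P$ detects this. Neither is a predecessor of the other, so $H_1(\nu,\nu)=H_1(\nu',\nu')=0$. Then $\nu-\nu'$ lies in $\Z\om_1+\Z\om_2$, where all squared lengths are divisible by 4. This is impossible. So $n(\nu)=n(\nu')=n$.

Let $\de=\mu-\beta$ be a predecessor of $\mu$. Then $(\beta,\ga)\geq0$ and $(\beta,\ga')\geq0$, since there are no shorter walks. By Corollary \ref{link}(a), $p_{\om_1}$ is nonzero on $H_2(\de,\nu)$ if $(\beta,\ga)=0$. It vanishes there if $(\beta,\ga)>0$, as $\beta+\ga$ is then not a weight of $V_{\om_1}$. By Lemma \ref{twins}(b), both inner products must be positive. This forces $\beta=\ga+\ga'$.

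The weight $\de+\ga$ is not dominant, for it would be a predecessor of $\nu$ but not of $\nu'$. As $\de$ and $\de+\ga+\beta$ are dominant, there is an $i$ with $\de_i+\ga_i<0$, $\ga_i<0$ and $\beta_i>0$. Then $\ga'_i\geq2$, so $\ga'=\al_i$ and $\de_i=0$. By symmetry, $\{\ga,\ga'\}=\{\al_3,\al_4\}$ and $\de_3=\de_4=0$.

If $n\geq3$, let $\de-\beta'$ be a predecessor of $\de$. Its dominance gives $(\beta',\al_3)\leq0$ and $(\beta',\al_4)\leq0$, whereas $(\beta',\al_3+\al_4)=(\beta',\beta)\geq0$. So $\beta'$ is a short root orthogonal to $\ga$ and $\ga'$, which is impossible. Hence $n=2$, $\de=\la$, and the twins are $\la+2\al_3+\al_4$ and $\la+\al_3+2\al_4$. The first of these is dominant only if $\la_2\geq2$. Now apply Theorem \ref{main} and Lemma \ref{twins}(a).
\end{proof}

\begin{theorem}\label{E8}
Let $V$ be the 248-dimensional module of type $E_8$, with $q$ generic. Then $B_n$ generates $\End_\U(V^{\otimes n})$ for $n\leq6$, but not for $n=7$. For all $n\geq7$, this algebra is generated by $B_n$ and the projection onto the isotypic component of $V_{2\om_3}$ in the first seven factors.
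\end{theorem}

\begin{proof}
The failure for $n=7$ is shown in step (1) of the proof of Theorem \ref{class}. For the other claims it suffices to show, for $\la=0$ and $n\geq3$, that the only possible twins are $2\om_3$ and $\om_1+2\om_2$ in $S_7$. The six highest roots are
$$\om_8,\quad \om_7-\om_8,\quad\om_6-\om_7,\quad\om_5-\om_6,\quad\om_4-\om_5,\quad\om_2+\om_3-\om_4.$$
Each of them is comparable with all of $\Pi$. They are followed by $\ga=\om_3-\om_2$ and $\ga'=\om_1+\om_2-\om_3$. The only weights in $\Pi$ which are incomparable with $\ga$ are $\ga'$ and $\ga'-\al_1$.

Let $\nu,\nu'$ be twins. By Lemma \ref{walks} and \eqref{Sn}, $\mu=(\nu-\om_8)^+$ lies in $S_{n-1}$. If one of $\nu_4,\dots,\nu_8$ is nonzero, or if $\nu_2\nu_3\neq0$, then $\nu-\mu$ is one of the six highest roots, which is impossible. So each twin is a combination of $\om_1$ and $\om_2$, or of $\om_1$ and $\om_3$.

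Suppose that both are of the first kind, and write $\nu-\nu'=x\om_1+y\om_2$. This difference of incomparable roots has squared length at most 6. So $4x^2+10xy+8y^2\leq6$, which gives $|y|\leq1$. Since $\om_1<\om_2<2\om_1$, the weights $\nu$ and $\nu'$ would be comparable.

So we may assume $\nu=a\om_1+b\om_3$ with $b>0$. Then $\mu=\nu-\ga$, and $\nu'$ is $\mu+\ga'$ or $\mu+\ga'-\al_1$. The equation $c_\nu=c_{\nu'}$ reads $b=2$ in the first case and $a+b=1$ in the second. In the second case $\nu'$ is not dominant. Hence
$$\nu=a\om_1+2\om_3,\qquad\nu'=(a+1)\om_1+2\om_2.$$
Now $\om_1$ is a sum of two roots and $2\om_3$ is a sum of seven. As $(\beta,\om_1)\leq2$ for all roots $\beta$, we have $n\geq(\nu,\om_1)/2=2a+7$. If $a>0$, then $\nu-\om_1+\om_8$ is a sum of $2a+6$ roots, hence a predecessor of $\nu$. Its squared distance from $\nu'$ is 6, so it is not a predecessor of $\nu'$. Thus $a=0$. If $n>7$, then $\nu$ is a predecessor of itself but not of $\nu'$. So $n=7$.
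\end{proof}

\subsection{Roots of unity}\label{roots}
Let $\g=F_4$, $k\geq1$, $N=k+9$ and $q=e^{\pi i/2N}$. The \emph{level} of a weight $\nu$ is $\langle\nu,\theta^\vee\rangle=2\nu_1+3\nu_2+2\nu_3+\nu_4$, where $\theta$ is the highest root. The fusion category of level $k$ is the category of tilting modules modulo negligible morphisms \cite{AP}. Its simple objects are the $V_\nu$ of level at most $k$. By the linkage principle, modules whose weights have level at most $k+1$ are semisimple and decompose as for generic $q$.

\begin{theorem}\label{fusion}
In the fusion category of type $F_4$ and level $k$, the algebra $\End(V^{\otimes n})$, $n\geq2$, is generated by $B_n$ and the projection onto $\1\subset V^{\otimes2}$. It is generated by $B_n$ for all $n$ if and only if $k\neq3$.
\end{theorem}

\begin{proof}
The eigenvalues of $R$, in the order of the table, are $q^2,-1,-q^{-6},q^{-12},q^{-24}$. They are distinct unless $k=3$, when those for $\om_3$ and $0$ coincide. So it suffices to prove $\A_n=\Cl_n$ for $\la=0$ and $n\geq3$.

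The weights in $\Pi$ have level $0$ or $\pm1$. From a nonzero dominant weight we can subtract one of the level one weights $\om_4$, $\om_3-\om_4$, $\om_2-\om_3$, $\om_1-\om_4$ and stay dominant. So $n(\nu)$ is the level of $\nu$. Lemma \ref{old} holds as before, and $\dim W_0^{(3)}=1$. In all other cases $\nu$ has level $n-1$ or $n$. Then $n\leq k+1$, so $V^{\otimes n}$ is a semisimple module and $W_\nu^{(n)}$ is its multiplicity space. Moreover, all vertices of dominant walks of length $n$ from $0$ to $\nu$ have level at most $k$. On the simple modules of level at most $k+1$, the divided powers $e_i^{(r)},f_i^{(r)}$ with $[r]_i!=0$ vanish, so we may work with the algebra without divided powers \cite{DK}.

For such $\nu$, the proof of Theorem \ref{main} used the assumption on $q$ in three places.

(i) In Lemma \ref{recent} we used that $R^2$ separates the $V_\ka$. Here $p_0$ kills $W_\nu^{(n-1)}$, and the other four eigenvalues $q^4,1,q^{-12},q^{-24}$ of $R^2$ are distinct.

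(ii) In Theorem \ref{extremal}, take Verma modules for the algebra without divided powers. Its negative part is a domain \cite{DK}, so $M(w\cdot\de)$ still embeds in $M(\de)$. The central operators are still defined for Weyl modules $Y$, since the $R$-matrix needs divided powers in only one factor. They now separate the orbits of the affine Weyl group with the additional wall $\langle x+\rho,\theta^\vee\rangle=N$. As $\de$, $\mu$ and $\nu$ lie in the open fundamental alcove, \eqref{chamber} holds for this larger group. The rest of the proof is unchanged.

(iii) In Lemma \ref{zero}, the space $L=K(\de)$ lies in the path space through $\nu$ and is stable under all $p_\ka$. So the first step is not needed. Equation \eqref{eigen} now says that $(\de+\rho,\eta)+1$ is congruent modulo $2N$ to $-2$, $0$ or $6$, for $\ka=2\om_4$, $\om_3$ or $\om_1$. Since $\eta>0$ and $\de$ has level at most $k-1$, this number lies between $2$ and $2k+10<2N-2$. So we are again in Case 1.

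Hence all $W_\nu^{(n)}$ are simple. Suppose that $\nu,\nu'$ are twins, where $\nu$ has the smaller or equal level. If $\nu\neq0$, it has a predecessor $\mu=\nu-\ga$ with $\ga$ of level one. Then $\ga'=\nu'-\mu$ has level one too. The six weights of level one form the vector representation of the subsystem $C_3$, so $\ga-\ga'$ is a root. Now $c_\nu-c_{\nu'}=2(\mu+\rho,\ga-\ga')$ is nonzero and has absolute value less than $4N$. This contradicts $q^{c_\nu}=q^{c_{\nu'}}$. If $\nu=0$, then $n=3$ and $\nu'$ has level 2. In that case $\om_3$ is a predecessor of $\nu'$ but not of $\nu$.
\end{proof}

\section{Other representations}

From now on $q$ is generic and $\la=0$. We say that $V$ has the \emph{generating property} if $B_n$ generates $\End_\U(V^{\otimes n})$ for all $n$.

\subsection{The adjoint representation of $G_2$}
Here the short roots are not extremal. We use instead a determinant argument, which is familiar from the proof of Vafa's theorem (see \cite[Section 3.1]{BK}).

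\begin{lemma}\label{mean}
Let $K\neq0$ be an $\A_n$-submodule of $W_\nu^{(n)}$. The mean of the numbers $c_\nu-c_\mu$, with weights $\dim W_\mu^{(n-1)}\dim K_\mu$, is $\tau=2c_\nu/n-c_\La$.
\end{lemma}

\begin{proof}
All $\sigma_i$ have the same determinant on $K$. The full twist has $n(n-1)$ crossings and acts by $q^{c_\nu-nc_\La}$. The braid $T_n$ has $2(n-1)$ crossings, and its eigenvalues are given by \eqref{drinfeld}. Compare their determinants.
\end{proof}

\begin{proposition}\label{G2}
The 14-dimensional module of type $G_2$ has the generating property.
\end{proposition}

\begin{proof}
Write $\nu=a\om_1+b\om_2$ as $(a,b)$, and put $\ell=\ell(\nu)=2a+3b$. Then $2c_\nu=\ell^2+10\ell+3b(b+2)$ and $c_\La=24$. For a root $\ga$, let $\varphi(\ga)$ record how often $f_1$ and $f_2$ can be applied to $v_\ga$. We have $\varphi(-\ga)=\varphi(\ga)-\ga$, and the values for the positive roots are as follows.
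$$\begin{array}{c|cccccc}
\ga&\beta_1=(0,1)&\beta_2=(3,-1)&\beta_3=(1,0)&\beta_4=(-1,1)&\al_1=(2,-1)&\al_2=(-3,2)\\ \hline
\varphi(\ga)&(0,1)&(3,0)&(2,0)&(1,1)&(2,0)&(0,2)
\end{array}$$
By \eqref{prv}, $H_1(\nu-\ga,\nu)\neq0$ if and only if $\nu-\varphi(\ga)$ is dominant. The dimension of $H_1(\nu,\nu)$ is the number of nonzero coordinates of $\nu$. One finds $S_2=\{0,(0,1),(2,0),(3,0),(0,2)\}$, with $c=0,24,28,48,60$, and
$$S_n=\{\nu:\ \ell(\nu)\leq3n\}\setminus\{(1,n-1)\}\qquad(n\geq3).$$
This is checked directly for $n=3$, and follows for larger $n$ by using the steps $\beta_1$ and $\beta_2$. We show that $\A_n=\Cl_n$ for $n\geq3$.

There are no twins. Indeed, the only incomparable pairs of weights of $V$ are $\pm\{\al_1,\al_2\}$. So one twin $\nu$ would admit the last step $\al_2$ or $-\al_1$, whence $b\geq1$. Then $\nu-\beta_1$ is a predecessor, except that for $\nu=(1,1)$ and $n=3$ we take $\nu-\beta_4$. Both steps are comparable with all weights of $V$.

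For irreducibility we use the following remark. Let $\{\ga,\ga'\}$ be $\{\beta_2,\beta_3\}$, or let it consist of $\beta_1$ and one of $\beta_2,\beta_3,\beta_4,\al_2$. Suppose that $\nu-\varphi(\ga)-\varphi(\ga')$ is dominant and $\de=\nu-\ga-\ga'\in S_{n-2}$. Then \eqref{prv} identifies $H_2(\de,\nu)$ with the span of $v_\ga\otimes v_{\ga'}$ and $v_{\ga'}\otimes v_\ga$. One of the two path spaces is spanned by a pure tensor, which is not an eigenvector of $R$. By orthogonality, neither path space is stable. So a submodule contains both of the last steps $\ga,\ga'$ or neither. We then call these steps \emph{linked}.

Let $\nu\in S_n$ not be old. The following cases cover all possibilities.

{\it Case 1:} $n=3$. The predecessors have $c_\mu\in\{24,28,48,60\}$, and all weights in Lemma \ref{mean} are at most 1. No subset of these four numbers has the same mean as one of its proper nonempty subsets.

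{\it Case 2:} $\ell\geq\max(10,3n-5)$, excluding $\nu=(5,0)$ for $n=4$. If $b\geq1$, the steps $\beta_2$ and $\beta_3$ are linked to $\beta_1$ whenever they occur. So are $\beta_4$ if $b\geq2$ and $\al_2$ if $b\geq3$. If $b=0$, then $\beta_3$ is linked to $\beta_2$ whenever it occurs. For the remaining steps, $c_\nu-c_\mu$ equals $2a$ for $\al_1$, equals $12$ for $\al_2$ with $b=2$, equals $\ell+9$ for $\beta_4$ with $b=1$, and is at most $0$ otherwise. These numbers are all smaller than $\tau$, because
$$\tau\geq3\ell-9+\frac{9b(b+2)-75}{\ell+5}$$
and $\ell\geq11$ if $b=1$. So every nonzero submodule contains the linked steps, and $K$ and $K^\perp$ cannot both be nonzero.

{\it Case 3:} $\nu=(1,n-3)$ and $n\geq5$. This weight is recent, and $\tau>0$. A predecessor outside $S_{n-2}$ has $c_\mu\geq c_\nu$. Apply Lemmas \ref{recent} and \ref{mean}.

{\it Case 4:} $n=4$, and $\nu$ is one of the eight weights in the table below. Its columns are the weights $\mu\in S_3\setminus S_2$. Its entries are the numbers $(c_\mu-c_\nu+\tau)\dim W_\mu^{(3)}$, each repeated $\dim H_1(\mu,\nu)$ times.
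$$\begin{array}{c|cccccc}
\mu&(1,0)&(1,1)&(2,1)&(4,0)&(3,1)&(0,3)\\
c_\mu&12&42&64&72&90&108\\
\dim W^{(3)}_\mu&1&2&3&1&2&1\\ \hline
\nu=(1,0)&-18&24&&&&\\
\nu=(1,1)&-33&-6,-6&57&27&&\\
\nu=(2,1)&&-28&24,24&16&68&\\
\nu=(4,0)&&-36&12&12&60&\\
\nu=(3,1)&&&-15&3&42,42&39\\
\nu=(0,3)&&&&&24&30\\ \hline
\nu=(5,0)&&&-30&-2&32&\\
\nu=(1,2)&&-48&-6&6&48&
\end{array}$$
By Lemma \ref{mean}, a submodule supported on these $\mu$ selects entries with sum zero. The first six weights are recent, and no nonempty selection has sum zero. So Lemma \ref{recent} applies. The last two weights have no predecessors in $S_2$. For $(5,0)$, only the whole row has sum zero. For $(1,2)$, the first two entries are linked through $\de=(2,0)$, and then again only the whole row is possible.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{class}
Let $\g$ be exceptional or simply laced, and let $q$ be generic. A nontrivial simple module has the generating property if and only if it is one of the following:

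(a) a module of type $A_1$, or the vector representation of type $A_N$ or its dual;

(b) the module of dimension 7 or 14 of type $G_2$;

(c) the module of dimension 26 of type $F_4$.
\end{theorem}

\begin{proof}
These modules have the property by \cite{Ji}, \cite{LZ}, Proposition \ref{G2} and Theorem \ref{F4}.

Conversely, suppose that $B_n$ generates $\End_\U(V^{\otimes n})$. By the Drinfeld--Kohno theorem (see \cite{BK}), the classical algebra $\End_\g(V^{\otimes n})$ is then generated by the permutations and the Casimir operators $\Omega_{ij}$ on pairs of factors. This classical property passes to $(\g_J,V_J)$, where $J$ is a connected subdiagram and $V_J=U(\g_J)v_\La$. Indeed, $V_J^{\otimes n}$ is a sum of weight spaces of $V^{\otimes n}$, and its highest weight vectors are highest for $\g$. So restriction maps $\End_\g(V^{\otimes n})$ onto $\End_{\g_J}(V_J^{\otimes n})$. It sends $\Omega_{ij}$ to the Casimir operator of $\g_J$, up to a factor and an additive constant. The classical property fails in the following three situations.

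(1) Let $V$ be the vector representation of $D_r$, $r\geq3$, and $n=r$. The generators commute with $O(2r)$, so they do not separate the two halves of $\bigwedge^rV$. This is the obstruction found in \cite{W}. The subdiagram $D_7\subset E_8$ gives the failure claimed in Theorem \ref{E8}.

(2) Let $V=S^m\C^3$ in type $A_2$, with $m\geq2$ and $n=3$; compare \cite{MT}. By Howe duality, the multiplicity space for a partition $\nu$ is the $(m,m,m)$ weight space of the $GL(3)$-module with highest weight $\nu$. The generators act through the permutation matrices and the Casimir elements of the three root subgroups. These are fixed by $g\mapsto(g^t)^{-1}$. The modules for $(2m-1,m+1,0)$ and $(2m,m-1,1)$ are dual up to $\det^{2m}$. So their multiplicity spaces are isomorphic.

(3) Let $V$ be the adjoint module of type $B_3$ or $F_4$. A Borel subalgebra has 8, respectively 16, abelian ideals, of dimension at most 5, respectively 9 (Peterson and Malcev; see \cite{Su}). So two of them have the same dimension $n$. By Kostant \cite{Ko}, their top exterior powers are highest weight lines in $V^{\otimes n}$ of different weights. On both lines the permutations act by the sign, and $\Omega_{ij}=0$ by the Jacobi identity. So two multiplicity spaces share a submodule.

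Moreover, $V\otimes V$ must be multiplicity free. By Stembridge's classification \cite{St}, this forces $\La=m\om_i$, with $m=1$ in type $G_2$ and $\La\neq\om_3$ in type $F_4$. In the other types of rank at least two, every node lies in a subdiagram $A_2$, so $m=1$ by (2). In a simply laced diagram, every node except the ends of $A_N$ is the vector node of a subdiagram $D_r$ with $r\geq3$, where $D_3=A_3$. These nodes are excluded by (1). Finally, (3) excludes $\om_1$ for $F_4$, and it excludes $\om_2$ by way of $B_3\subset F_4$.
\end{proof}

\subsection{General discussion}
(a) The series of Vogel and Deligne was one motivation of \cite{MW}. By Theorem \ref{class}, the generating property is not uniform along it: among the five exceptional adjoint modules, only that of $G_2$ has it.

(b) We have not classified the modules with the generating property in types $B$ and $C$. For $E_6$, $E_7$ and $E_8$ with $\la\neq0$, we have not determined which central elements in Theorem \ref{main} are really needed.

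(c) The generating property in fusion categories is an ingredient of Pinzari's approach to the Finkelberg--Kazhdan--Lusztig equivalence, where it has been used for the classical types and $G_2$ \cite{Pi}. Theorem \ref{fusion} settles it for $F_4$. We do not treat $E_8$ at roots of unity. There the relevant walks can reach the affine wall, and Case 2 of Lemma \ref{zero} would need another proof.

\end{document}
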